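# Strong decays of open charm hexaquark states $\Sigma_c^{(*)}\Sigma_c^{(*)}$ into $\Lambda_c\Lambda_c(2595)$, $\Lambda_c\Lambda_c(2625)$, and $\Lambda_c\Lambda_c$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Motivated by predictions of doubly charmed $\Sigma_c^{(*)}\Sigma_c^{(*)}$ molecules, we study their coupling to $\Lambda_c\Lambda_c(2595)$ and $\Lambda_c\Lambda_c(2625)$. The exchanged pion is almost on shell, and the decay amplitudes, unlike those into $\Lambda_c\Lambda_c$, are ultraviolet finite. We obtain the widths of the isoscalar states in closed form, with an optimal upper bound valid for any $S$-wave function. For $\Sigma_c\Sigma_c$ we solve the two-channel zero-range problem at both thresholds to all orders in the pion force. The scattering length then lies within $0.32$ fm of $(1.42-0.32i)$ fm, whatever the short-range interaction. A state at the $\Lambda_c\Lambda_c(2595)$ threshold has a 40% $P$-wave component, and its width law is $0.87$ times that of the triangle diagram. The $1^+$ molecule cannot decay into $\Lambda_c\Lambda_c$, but has a width of 9–35 MeV into the new channels. At the predicted masses, the ratio of the $\Lambda_c\Lambda_c$ widths of the two $0^+$ molecules is below 7 for all nonincreasing form factors. We recommend searches in the $\Lambda_c^+\Lambda_c^+\pi^+\pi^-$ invariant mass distribution.

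## I. Introduction

Many hadrons found since 2003 lie close to two-hadron thresholds and are widely interpreted as molecules [1]. The observation of $T_{cc}^+$ [2] showed that such states can carry two charm quarks, and it renewed the interest in doubly charmed dibaryons. Since heavy quark spin symmetry (HQSS) places $\Sigma_c$ and $\Sigma_c^*$ in one doublet, a whole multiplet of $\Sigma_c^{(*)}\Sigma_c^{(*)}$ states may exist.

Pairs of charmed baryons have been studied with boson exchange [3,4], chiral effective field theory [5,6], complex scaling [7], and lattice QCD [8]. In a quark model, Garcilazo and Valcarce found an isoscalar $0^+$ resonance 6.2 MeV below the $\Sigma_c\Sigma_c$ threshold, with a width of 4.7 MeV [9]. Cui et al. found a $1^+$ $\Sigma_c\Sigma_c^*$ bound state, which in their model does not survive the coupling to $N\Xi_{cc}$ [10].

In Ref. [11], Ling, Liu, and Geng predicted nine molecules in the one boson exchange model and estimated three $\Lambda_c\Lambda_c$ widths from triangle diagrams. They obtained 1.1–12.1 MeV for $\Sigma_c\Sigma_c(0^+)$, 0.7–8.2 MeV for $\Sigma_c\Sigma_c^*(1^+)$, and 11–135 MeV for $\Sigma_c^*\Sigma_c^*(0^+)$, in a ratio of about $1:1:10$. The ranges correspond to cutoffs between 0.4 and 0.6 GeV, and the widths diverge when the regulators are removed.

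To our knowledge, these studies omit the channels $\Lambda_c\Lambda_{c1}$, where $\Lambda_{c1}$ denotes $\Lambda_c(2595)$ or $\Lambda_c(2625)$. Their thresholds, 4878.7 and 4914.5 MeV, lie on either side of the $\Sigma_c\Sigma_c$ threshold. Burns pointed out the relevance of $\Lambda_c(2595)$ for pentaquarks [12]. Geng, Lu, and Pavon Valderrama showed that a nearly on-shell pion generates a $1/r^2$ force in such transitions [13]. They considered other hadron pairs and took the thresholds to be degenerate, as in the dipole problem of Gailitis and Damburg [14].

In this work we apply that force to the $\Sigma_c^{(*)}\Sigma_c^{(*)}$ system and keep the threshold splitting. This gives widths with a finite limit when the cutoffs are removed, and an exact solution that tests the triangle approximation. We also replace the pattern $1:1:10$ by $1:0:R$, with a bound on $R$ that does not depend on the form factors. The molecular masses are taken as inputs, and every number is an evaluation of a formula given below.

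The paper is organized as follows. Section II derives the transition potential and solves the $\Sigma_c\Sigma_c$–$\Lambda_c\Lambda_c(2595)$ system at its thresholds. Section III treats the strong decays, and Sec. IV contains a summary.

## II. The $\Sigma_c\Sigma_c$–$\Lambda_c\Lambda_c(2595)$ system

### A. One pion exchange potential

Let $S^{ia}$ be the superfield of $\Sigma_c$ and $\Sigma_c^*$, with light spin index $i$ and isospin index $a$. Let $R^i$ be that of the $\Lambda_{c1}$ doublet. With the heavy quark spinor index suppressed, the leading pion couplings are [15]

$$
\mathcal L=\frac{g_3}{f_\pi}\,\Lambda_c^\dagger\,\nabla^i\pi^a S^{ia}+\frac{h_2}{f_\pi}\,R^{i\dagger}\,\dot\pi^a S^{ia}+\text{h.c.}\tag{1}
$$

We use $f_\pi=132$ MeV, $g_3=0.97$ [11,16], and $h_2=0.60\pm0.07$ [13,17]. The masses of $\pi$, $\Lambda_c$, $\Sigma_c$, $\Sigma_c^*$, $\Lambda_c(2595)$, and $\Lambda_c(2625)$ are taken as 138, 2286.46, 2454, 2518, 2592.25, and 2628.0 MeV. Baryons are treated as stable and nonrelativistic. Isospin breaking and the Coulomb force are neglected.

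Suppose that baryon 1, of mass $m_1$, emits a pion and becomes $\Lambda_c$. Baryon 2, of mass $m_2$, absorbs it and becomes $\Lambda_{c1}$. The second vertex preserves spin, so $\Sigma_c\to\Lambda_c(2595)$ and $\Sigma_c^*\to\Lambda_c(2625)$. In the static limit the pion energy $\omega$ and the overall strength $C$ are

$$
\omega=\tfrac12\,(m_1-m_{\Lambda_c}+m_{\Lambda_{c1}}-m_2),\qquad C=\frac{g_3h_2\,\omega}{f_\pi^2}.\tag{2}
$$

Up to a phase, the potential reads

$$
V(\vec q)=C\,\delta_{ab}\,\frac{\vec\epsilon_1\cdot\vec q}{q^2+\tilde m^2}\,F^2(q),\qquad \tilde m=-i\kappa,\quad \kappa^2=\omega^2-m_\pi^2 .\tag{3}
$$

Here $a,b$ are the isospin indices of the two baryons, and $F$ is a form factor. The operator $\epsilon_1^i$ removes the light spin of baryon 1 and obeys $\sum_i\epsilon_1^{i\dagger}\epsilon_1^i=1$. In all our channels $0<\kappa<125$ MeV.

In coordinate space the potential is $C\delta_{ab}\,\vec\epsilon_1\cdot\hat r\,v(r)/(4\pi r^2)$. For the monopole $F=(\Lambda^2-m_\pi^2)/(q^2+\tilde\Lambda^2)$, with $\tilde\Lambda^2=\Lambda^2-\omega^2$,

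$$
v(r)=(1+\tilde mr)e^{-\tilde mr}-\Big[1+\tilde\Lambda r+\tfrac12(\Lambda^2-m_\pi^2)r^2\Big]e^{-\tilde\Lambda r}.\tag{4}
$$

For point-like vertices only the first term remains.

Acting on an antisymmetrized isoscalar $S$-wave state, the potential produces a pure $P$ wave. The squared norm of that wave contains four factors:

- $3$ from isospin;
- $1/3$ from the angular average of $\hat r^i\hat r^j$;
- $2$ because either baryon can become the $\Lambda_c$;
- the probability $n$ that baryon 2 has the spin required by the chosen $\Lambda_{c1}$.

The radial coupling between normalized channels is therefore

$$
V(r)=\sqrt{2n}\,\frac{C\,v(r)}{4\pi r^2}.\tag{5}
$$

It does not depend on the total spin. One has $n=1$ for $\Sigma_c\Sigma_c\to\Lambda_c\Lambda_c(2595)$ and $\Sigma_c^*\Sigma_c^*\to\Lambda_c\Lambda_c(2625)$. For each of the two decays of $\Sigma_c\Sigma_c^*$, $n=1/2$.

### B. Solution without a cutoff

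We consider the $0^+$ channels $\Sigma_c\Sigma_c({}^1S_0)$ and $\Lambda_c\Lambda_c(2595)({}^3P_0)$, with reduced masses $\mu$ and $\mu'$. Their thresholds are $Q=29.3$ MeV apart, which sets the momentum scale $p_0=\sqrt{2\mu'Q}=267$ MeV. We take point-like vertices. We also set $\kappa=0$, since $\kappa^2/2p_0^2\simeq0.03$.

Write the radial functions as $\sqrt\mu\,u$ and $\sqrt{\mu'}\,w$. At binding energy $B$ below $\Sigma_c\Sigma_c$ they obey

$$
u''-\gamma^2u=\frac{g}{r^2}\,w,\qquad w''-\Big(\frac{2}{r^2}+k^2\Big)w=\frac{g}{r^2}\,u,\tag{6}
$$

where $\gamma^2=2\mu B$, $k^2=2\mu'(B-Q)$, and

$$
g=\frac{\sqrt{2\mu\mu'}\,C}{2\pi}=1.40\pm0.16 .
$$

As $r\to0$ the solutions behave as $r^{2b}$, where $b$ takes the four values

$$
b_\pm=\tfrac14\pm\tfrac{is}{2},\quad b_2=\tfrac14+\tfrac\nu2,\quad b_3=\tfrac14-\tfrac\nu2,\qquad s^2,\ \nu^2=\sqrt{1+g^2}\mp\tfrac54 .\tag{7}
$$

The coupling is well above the critical value $3/4$ of Ref. [13], so $s$ is real. The $b_3$ solution is not square integrable and is excluded. All short-range physics then enters through one boundary condition,

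$$
u\to A_+r^{1/2+is}+A_-r^{1/2-is},\qquad A_+/A_-=\eta\,e^{i\theta},\quad 0\le\eta\le1 .\tag{8}
$$

The outward current at the origin is proportional to $|A_+|^2-|A_-|^2$. Thus $\eta<1$ describes absorption into $\Lambda_c\Lambda_c$ and $N\Xi_{cc}$. We borrow this treatment of losses from the theory of ultracold collisions [18].

We now substitute $u=\int\frac{d\sigma}{2\pi i}\,r^{2\sigma}U(\sigma)$, and likewise for $w$. Equation (6) becomes

$$
\begin{aligned}
4\sigma(\sigma-\tfrac12)U(\sigma)-\gamma^2U(\sigma-1)&=g\,W(\sigma),\\
4(\sigma-1)(\sigma+\tfrac12)W(\sigma)-k^2W(\sigma-1)&=g\,U(\sigma).
\end{aligned}\tag{9}
$$

Note that $16\sigma(\sigma-\frac12)(\sigma-1)(\sigma+\frac12)-g^2=16\prod_b(\sigma-b)$. At either threshold the system reduces to a first-order difference equation. Below, $\Gamma(z)$ is Euler's function, while widths carry a subscript.

*Upper threshold.* For $\gamma=0$, eliminating $W$ gives

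$$
\prod_b(\sigma-b)\,U(\sigma)=\tfrac14k^2(\sigma-1)(\sigma-\tfrac32)\,U(\sigma-1).
$$

Two solutions are

$$
U_\pm(\sigma)=\Big(\frac k2\Big)^{2\sigma}\frac{\Gamma(\sigma)\Gamma(\sigma-\frac12)\Gamma(b_\pm-\sigma)\Gamma(b_2-\sigma)}{\Gamma(1+\sigma-b_\mp)\,\Gamma(1+\sigma-b_3)} .\tag{10}
$$

The contour separates the poles of the first two numerator factors from those of the last two. Shifting it by one unit crosses no pole of $W$, as Eq. (9) requires.

The integrals converge for $\mathrm{Re}\,k>0$. Moving the contour to the left produces only powers of $r$, so $u_\pm$ contain no $e^{kr}$. After continuation to $k=-ip_0$, their $P$ waves are therefore purely outgoing. They also contain no $r^{2b_3}$, and hence span the admissible solutions.

The poles at $\sigma=\frac12$ and $\sigma=0$ give $u_\pm\to\alpha_\pm(r-a_\pm)$ at large $r$, with $|\alpha_+|=|\alpha_-|$. Using $b_++b_-=b_2+b_3=\frac12$, we find

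$$
a_\pm=\frac4k\,\Xi(b_\pm)\,\Xi(b_2),\qquad \Xi(b)=\frac{\Gamma(b)\Gamma(b+1)}{\Gamma(b-\frac12)\Gamma(b+\frac12)} .\tag{11}
$$

The reflection formula gives

$$
\Xi(b_\pm)=-\cot(\pi b_\pm)\left|\frac{\Gamma(1+b_+)}{\Gamma(\frac12+b_+)}\right|^2,\qquad \cot\pi b_\pm=\operatorname{sech}\pi s\mp i\tanh\pi s .
$$

Hence $a_\pm=\bar a\,(\mp\tanh\pi s-i\operatorname{sech}\pi s)$, where

$$
\bar a=\frac4{p_0}\left|\frac{\Gamma(\frac54+\frac{is}2)}{\Gamma(\frac34+\frac{is}2)}\right|^2\Xi\big(\tfrac14+\tfrac\nu2\big).\tag{12}
$$

At small $r$, $u_\pm\to E_\pm(kr/2)^{2b_\pm}$ with $E_-=E_+^*$. Since $|k^{2b_\pm}|=p_0^{1/2}e^{\pm\pi s/2}$, the solution $u_-+c\,u_+$ has $\eta=|c|e^{\pi s}$. With $c'=c\,\alpha_+/\alpha_-$, its scattering length is

$$
a=\frac{a_-+c'a_+}{1+c'}=\bar a\Big[\frac{1-c'}{1+c'}\tanh\pi s-i\operatorname{sech}\pi s\Big],\qquad |c'|\le e^{-\pi s}.
$$

The ratio $(1-c')/(1+c')$ fills the disk with center $\coth\pi s$ and radius $1/\sinh\pi s$. The allowed scattering lengths are thus exactly those with

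$$
\Big|\,a-\bar a\Big(1-\frac{i}{\cosh\pi s}\Big)\Big|\le\frac{\bar a}{\cosh\pi s}.\tag{13}
$$

This disk touches the real axis from below, consistent with unitarity.

*Lower threshold.* For $k=0$, eliminating $U$ gives

$$
\prod_b(\sigma-b)\,W(\sigma)=\tfrac14\gamma^2(\sigma-2)(\sigma-\tfrac12)\,W(\sigma-1).
$$

This is solved by

$$
W(\sigma)=\Big(\frac\gamma2\Big)^{2\sigma}\frac{\Gamma(\sigma+\frac12)\Gamma(b_+-\sigma)\Gamma(b_--\sigma)\Gamma(b_2-\sigma)}{\Gamma(2-\sigma)\,\Gamma(1+\sigma-b_3)},\tag{14}
$$

with $gU=4(\sigma-1)(\sigma+\frac12)W$ and the contour on $\mathrm{Re}\,\sigma=-\frac14$. The solution is real, so $\eta=1$. The pole at $\sigma=-\frac12$ gives

$$
w\to\frac Ar,\qquad A=\frac{8}{3\sqrt\pi\,\gamma}\,\big|\Gamma(\tfrac34+\tfrac{is}2)\big|^2\,\frac{\Gamma(\frac\nu2+\frac34)}{\Gamma(\frac\nu2+\frac14)} ,\tag{15}
$$

while $u=O(r^{-3})$. This is the normalizable state that appears when elastic short-range forces place the molecule at the lower threshold.

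The norms are evaluated in the Appendix:

$$
\int_0^\infty\! u^2dr=\frac{16\pi s}{g^2\gamma\sinh\pi s},\qquad
X\equiv\frac{\int w^2dr}{\int u^2dr}=\frac{g^2}{30}\Big(5x_0+4\sum_{j\ge1}x_j\Big),\tag{16}
$$

where $x_j=[(j+\frac34)^2+s^2/4]^{-1}$. The $P$-wave probability is $\mathcal P=\mu'X/(\mu+\mu'X)$.

Slightly above this threshold, $k=-ip$ and the tail $A/r$ becomes $A(1/r-ip)e^{ipr}$, which carries the flux $p^3A^2$. Dividing by the norm $\int(\mu u^2+\mu'w^2)\,dr$ gives the width at leading order in $p$ and to all orders in $g$:

$$
\Gamma_1=Z\,\frac{2g^2p^3}{9\mu\gamma},\qquad
Z=(1-\mathcal P)\,\frac{2\sinh\pi s}{\pi^2s}\,\big|\Gamma(\tfrac34+\tfrac{is}2)\big|^4\,\frac{\Gamma^2(\frac\nu2+\frac34)}{\Gamma^2(\frac\nu2+\frac14)} .\tag{17}
$$

As a check, continuing to $g\to0$ gives $Z\to1$, which is the triangle result derived in Sec. III A.

### C. Numerical results and discussions

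For $g=1.40$ one has $s=0.686$, $\nu=1.724$, $\cosh\pi s=4.37$, and $X=0.676$. With errors from $h_2$ only,

$$
\bar a=1.42\pm0.09\ \text{fm},\qquad \mathcal P=0.40\pm0.05,\qquad Z=0.87\pm0.03 .
$$

At the central coupling, Eq. (13) reads $|a-(1.42-0.32i)\,\text{fm}|\le0.32$ fm. A single-channel zero-range theory allows any scattering length. Here the open $P$ wave confines its real part to 1.1–1.7 fm, however strong the unknown coupling to $\Lambda_c\Lambda_c$ may be.

For a molecule at an energy $\delta$ just above the lower threshold, Eq. (17) gives $\Gamma_1\simeq0.14\,(\delta/\text{MeV})^{3/2}$ MeV with no free parameter. Although the force is supercritical and the state is 40% $\Lambda_c\Lambda_c(2595)$, the triangle result is changed by only 13%.

These results are exact for Eqs. (6) and (8), but they are leading-order statements about the physical system. The baryon size and the $\Sigma_c\Sigma_c^*$ $D$ wave enter at momenta of about 0.4–0.5 GeV, not far above $p_0$. Their effects may be sizable and are not included in the errors.

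## III. Strong decays of $\Sigma_c^{(*)}\Sigma_c^{(*)}$

### A. Decays into $\Lambda_c\Lambda_{c1}$

As in Ref. [11], we describe the molecule by an $S$-wave vertex and work to first order in the transition. In the nonrelativistic limit, with a static pion propagator, the triangle diagram is the golden rule for Eq. (5).

Let $u$ now be the radial function of the molecule, with $\int u^2dr=1$. Let $p$ and $\mu'$ be the final momentum and reduced mass. Then

$$
\Gamma_1=4\mu'p\,\Big|\int_0^\infty\! r\,j_1(pr)\,V u\,dr\Big|^2=\frac{n\mu'pC^2}{2\pi^2}\Big|\int_0^\infty\! j_1(pr)\,\frac{v(r)\,u(r)}{r}\,dr\Big|^2 .\tag{18}
$$

We use $\int_0^\infty j_1(pr)e^{-br}dr=[1-(b/p)\arctan(p/b)]/p$ and its integral over $b$. Together they give

$$
\mathcal J(x,\tilde m)\equiv\int_0^\infty\! j_1(pr)\,\frac{1+\tilde mr}{r}\,e^{-(x+\tilde m)r}dr
=\frac{p^2+x^2-\tilde m^2}{2p^2}\arctan\frac{p}{x+\tilde m}-\frac{x-\tilde m}{2p}.\tag{19}
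$$

With all regulators removed, $u=\sqrt{2\gamma}\,e^{-\gamma r}$, and the width is finite:

$$
\Gamma_1=\frac{n\mu'p\,\gamma}{\pi^2}\Big(\frac{g_3h_2\omega}{f_\pi^2}\Big)^2\,\big|\mathcal J(\gamma,-i\kappa)\big|^2 .\tag{20}
$$

For $\kappa=0$ and $p\ll\gamma$ one has $\mathcal J=p/3\gamma$, and Eq. (20) reduces to Eq. (17) with $Z=1$.

To estimate finite-size effects, we use Eq. (4) together with a monopole molecular vertex, $u\propto e^{-\gamma r}-e^{-\Lambda r}$. In Eq. (20) one then replaces

$$
|\mathcal J|^2\to\frac{\Lambda(\Lambda+\gamma)}{(\Lambda-\gamma)^2}\,|\Delta\mathcal J|^2,\qquad \Delta\mathcal J=\mathcal J_\Lambda(\gamma)-\mathcal J_\Lambda(\Lambda),\tag{21}
$$

$$
\mathcal J_\Lambda(x)=\mathcal J(x,\tilde m)-\mathcal J(x,\tilde\Lambda)+(\Lambda^2-m_\pi^2)\frac{\partial\mathcal J(x,\tilde\Lambda)}{\partial\tilde\Lambda^2}.
$$

One can also dispense with the wave function. Suppose that $|v|^2\le1+\kappa^2r^2$, which is the point-like value. Apply the Cauchy–Schwarz inequality to Eq. (18), and use

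$$
\int_0^\infty \frac{j_1^2(x)}{x^2}\,dx=\frac{\pi}{15},\qquad \int_0^\infty j_1^2(x)\,dx=\frac\pi6 .
$$

For every normalized $u$ this gives

$$
\Gamma_1\le\frac{n\mu'C^2}{60\pi}\,(2p^2+5\kappa^2).\tag{22}
$$

The bound is approached for point-like vertices and $u\propto j_1(pr)v^*/r$, so its constant is optimal.

### B. Decays into $\Lambda_c\Lambda_c$

Two identical spin-$\frac12$ baryons must have $L+S$ even. Positive parity requires even $L$, hence $S=0$ and even $J$. **A $1^+$ state therefore cannot decay into $\Lambda_c\Lambda_c$.** This standard rule is respected by the channel basis of Ref. [10], and it excludes the $1^+$ width reported in Ref. [11]. The $2^+$ states, by contrast, can decay in the ${}^1D_2$ wave.

The same rule forbids the decay of the isoscalar $1^+$ state into $\Sigma_c\Sigma_c$, and $\Lambda_c\Sigma_c^{(*)}$ has isospin one. The channels of Sec. III A are thus its only two-body decays into singly charmed baryons.

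For the other states, Eq. (1) gives the transition potential $-(g_3/f_\pi)^2\delta_{ab}\,\epsilon_1^i\epsilon_2^j\,q^iq^jD(q)$, with $D=F^2/(q^2+m_\pi^2)$. For $\Sigma_c\Sigma_c^*$, $m_\pi^2$ is reduced by the squared energy transfer. We write the molecular wave function in momentum space as

$$
\psi(\ell)=\frac{N\,\Phi(\ell)}{\ell^2+\gamma^2},
$$

where $\Phi$ is the vertex function and $N$ the normalization.

The trace of $q^iq^j$ acts on total light spin 0, and its traceless part on light spin 2. Including isospin, their angular weights are $3\times\frac13$ and $3\times\frac2{15}$. Hence

$$
\Gamma_{\Lambda\Lambda}=\frac{m_{\Lambda_c}p}{2\pi}\Big(\frac{g_3}{f_\pi}\Big)^4\Big(c_0T_0^2+\frac25\,c_2T_2^2\Big),\tag{23}
$$

$$
T_L=\int\!\frac{d^3q}{(2\pi)^3}\,q^2D(q)\,P_L(\hat q\cdot\hat p)\,\psi(|\vec p-\vec q|).
$$

Here $c_j$ is the probability of total light spin $j$. Such recoupling weights are familiar from heavy quark selection rules [19].

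The $J=0$ states contain $j=0,1$, and the $J=2$ states contain $j=1,2$. The light spin of each baryon projects onto $\frac43\vec S$ in $\Sigma_c$ and $\frac23\vec S$ in $\Sigma_c^*$. Therefore $\langle\vec j_1\cdot\vec j_2\rangle=-\frac43,-\frac53,-\frac13$ for $\Sigma_c\Sigma_c(0^+)$, $\Sigma_c^*\Sigma_c^*(0^+)$, and $\Sigma_c^*\Sigma_c^*(2^+)$. Comparison with the eigenvalues $-2,-1,1$ gives $c_0=\frac13$, $c_0=\frac23$, and $c_2=\frac13$, respectively. Completeness gives $c_2=\frac23$ for $\Sigma_c\Sigma_c^*(2^+)$.

The integral $T_0$ diverges for $F=\Phi=1$, but the ratio $R$ of the two $0^+$ widths is bounded. Let a star label the quantities of $\Sigma_c^*\Sigma_c^*$, with $p_*>p$ and $\gamma_*>\gamma$. Let $F^2$ and $\Phi$ be any nonnegative, nonincreasing functions, common to both states, for which $T_0$ is finite and nonzero. Then

$$
R\le\frac{2}{(1-\varepsilon)^2}\,\frac{p_*}{p}\,\frac{N_*^2}{N^2},\qquad \varepsilon=\frac{m_\pi^2}{p^2}\ln\Big(1+\frac{p^2}{m_\pi^2}\Big),\qquad \frac{N_*^2}{N^2}\le\frac{\gamma_*^4}{\gamma^4}.\tag{24}
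$$

To prove this, note that $\psi_*\le(N_*/N)\psi$, and that $F^2$ is a positive superposition of step functions $\theta(K-q)$. It therefore suffices to show that $t(p_*)\le t(p)/(1-\varepsilon)$ for every $K$, where

$$
t(p)=\int_{q<K}d^3q\;\frac{q^2}{q^2+m_\pi^2}\,\psi(|\vec p-\vec q|).
$$

If $K\le p$, increasing $p$ increases $|\vec p-\vec q|$ at every point of the ball. Since $\psi$ is nonincreasing, $t(p_*)\le t(p)$.

If $K>p$, let $t_0$ be the same integral with $m_\pi=0$. The function $\psi$ is a positive superposition of indicator functions of balls, and the overlap of two balls shrinks as their centers separate. Thus

$$
t(p_*)\le t_0(p_*)\le t_0(p).
$$

Now consider the part of a sphere $|\vec p-\vec q|=\ell$ that lies in $q<K$. On it, $q^2$ is uniformly distributed over an interval whose upper end is at least $p^2$. The average of the decreasing function $m_\pi^2/(q^2+m_\pi^2)$ is then at most its average over $0\le q^2\le p^2$, which equals $\varepsilon$. Hence $t(p)\ge(1-\varepsilon)\,t_0(p)$, as required.

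The last inequality in Eq. (24) follows by using $(\ell^2+\gamma_*^2)/(\ell^2+\gamma^2)\le\gamma_*^2/\gamma^2$ in the normalization integrals.

### C. Numerical results and discussions

Table I lists the $\Lambda_c\Lambda_{c1}$ widths. For the $\Sigma_c\Sigma_c^*$ and $\Sigma_c^*\Sigma_c^*$ states we use the central binding energies of Ref. [11]. Its central $\Sigma_c\Sigma_c$ mass lies 10 MeV below the new threshold. We therefore show the shallow end of its range, $B=23.3$ MeV, and the value $B=6.2$ MeV of Ref. [9]. The cutoff 0.86 GeV is the one fixed from the deuteron in Ref. [11].

**Table I.** Widths of the isoscalar molecules into $\Lambda_c\Lambda_{c1}$. The last three columns are Eq. (21) at $\Lambda=0.86$ GeV, Eq. (20), and the bound (22). Dimensionful entries are in MeV. The widths scale as $h_2^2$, which is uncertain by 23%.

| Molecule | $B$ | $\Lambda_{c1}$ | $\omega$ | $\gamma$ | $p$ | $\lvert\Delta\mathcal J\rvert$ | $\lvert\mathcal J\rvert$ | $\Gamma_1^{0.86}$ | $\Gamma_1^{\infty}$ | Bound |
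|---|---|---|---|---|---|---|---|---|---|---|
| $\Sigma_c\Sigma_c(0^+)$ | 23.3 | 2595 | 153 | 239 | 121 | 0.075 | 0.169 | 1.3 | 2.6 | 8.5 |
| $\Sigma_c\Sigma_c(0^+)$ | 6.2 | 2595 | 153 | 123 | 237 | 0.239 | 0.458 | 8.4 | 20 | 23 |
| $\Sigma_c\Sigma_c^*(1^+)$ | 38.4 | 2595 | 185 | 309 | 365 | 0.096 | 0.341 | 8.1 | 31 | 42 |
| $\Sigma_c\Sigma_c^*(1^+)$ | 38.4 | 2625 | 139 | 309 | 216 | 0.066 | 0.215 | 1.3 | 4.1 | 6.6 |
| $\Sigma_c^*\Sigma_c^*(0^+)$ | 59.6 | 2625 | 171 | 387 | 389 | 0.062 | 0.295 | 11 | 53 | 75 |
| $\Sigma_c^*\Sigma_c^*(2^+)$ | 13.1 | 2625 | 171 | 182 | 515 | 0.146 | 0.533 | 16 | 107 | 123 |

Between $\Lambda=0.86$ GeV and $\Lambda=\infty$ the widths change by factors of 2 to 7. For comparison, the $\Lambda_c\Lambda_c$ widths of Ref. [11] change by a factor of 11–12 between 0.4 and 0.6 GeV. Softer form factors would lower our values, and we claim no lower bound.

The $1^+$ molecule has a summed width of 9–35 MeV into the new channels, mostly through $\Lambda_c(2595)$. For a state at the position found in Ref. [9], the omitted channel contributes more than the entire width quoted there. Where $\Gamma_1$ exceeds $B$, as in the second and last rows, first-order perturbation theory only shows that the state is not narrow.

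For the $\Lambda_c\Lambda_c$ channel, the central $0^+$ masses of Ref. [11] give $p=822$, $p_*=960$, $\gamma=311$, and $\gamma_*=387$ MeV. Then $\varepsilon=0.101$, and Eq. (24) becomes $R\le2.9\,N_*^2/N^2$. For all admissible form factors,

$$
\Gamma_{\Lambda\Lambda}[\Sigma_c\Sigma_c,0^+]:\Gamma_{\Lambda\Lambda}[\Sigma_c\Sigma_c^*,1^+]:\Gamma_{\Lambda\Lambda}[\Sigma_c^*\Sigma_c^*,0^+]=1:0:R,\qquad R<7 .\tag{25}
$$

For $\Phi=1$ the bound drops to 3.6. For the Gaussian vertex of Ref. [11], $\Phi=e^{-\ell^2/\Lambda^2}$ with $\Lambda=0.86$ GeV, one has

$$
N^{-2}\propto\gamma^{-1}\Big[(1+2x^2)\,e^{x^2}\operatorname{erfc}x-\frac{2x}{\sqrt\pi}\Big],\qquad x=\frac{\sqrt2\gamma}{\Lambda}.
$$

This gives $N_*^2/N^2=1.56$ and a bound of 4.5. In the nonrelativistic limit, no choice of nonincreasing form factors reproduces $R\simeq10$. We have not traced the origin of that value in the covariant calculation.

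## IV. Summary and outlook

We studied the coupling of the isoscalar $\Sigma_c^{(*)}\Sigma_c^{(*)}$ molecules to $\Lambda_c\Lambda_c(2595)$ and $\Lambda_c\Lambda_c(2625)$. The resulting widths are ultraviolet finite. They are given in closed form by Eq. (20) and bounded for any $S$-wave function by Eq. (22). For $\Sigma_c\Sigma_c$, the exact threshold solutions confine the scattering length to the disk (13) and give the parameter-free width law (17). For the $\Lambda_c\Lambda_c$ decays, the pattern $1:1:10$ is replaced by $1:0:R$ with $R<7$.

Our results do not establish that the molecules exist, and the absolute $\Lambda_c\Lambda_c$ widths remain cutoff dependent. We did not compute the decays into $N\Xi_{cc}$, the direct three-body decays, or the $\Sigma_c\Sigma_c^{(*)}$ decays of the heavier states. Recoil corrections to the pion propagator were neglected. The $\Lambda_c(2625)$ entries also assume that this baryon is the HQSS partner of $\Lambda_c(2595)$, which has been questioned [20].

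Both $\Lambda_{c1}$ baryons are narrow and are reconstructed in $\Lambda_c^+\pi^+\pi^-$. We therefore suggest adding the $\Lambda_c^+\Lambda_c^+\pi^+\pi^-$ distribution to future searches. An isoscalar $1^+$ molecule near 4934 MeV would appear there, and would be absent from the $\Lambda_c^+\Lambda_c^+$ spectrum.

## Appendix: Norms of the threshold state

On the line $\sigma=-\frac14+iy$, Parseval's theorem gives $\int u^2dr=\frac1{4\pi}\int|U|^2dy$, and likewise for $w$. The two factors of Eq. (14) that contain $\nu$ have equal moduli and cancel. We further use

$$
|\Gamma(\tfrac12+iy)|^2=\frac{\pi}{\cosh\pi y},\qquad |\Gamma(\tfrac94-iy)|^2=(y^2+\tfrac1{16})(y^2+\tfrac{25}{16})\,|\Gamma(\tfrac14+iy)|^2 .
$$

This leaves

$$
|U|^2=\frac{64\pi^2}{g^2\gamma\,(\cosh2\pi y+\cosh\pi s)},\qquad |W|^2=\frac{g^2\,|U|^2}{16\,(y^2+\frac1{16})(y^2+\frac{25}{16})}.
$$

The first result in Eq. (16) follows from $\int dy/(\cosh2\pi y+\cosh\pi s)=s/\sinh\pi s$.

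Let $\langle\cdot\rangle$ denote the average with weight $|U|^2$. For $c>0$, write $c/(y^2+c^2)=\mathrm{Re}\,(c-iy)^{-1}$ and sum the residues at $y=\pm\frac s2+i(j+\frac12)$, $j\ge0$. The result is

$$
\Big\langle\frac1{y^2+c^2}\Big\rangle=\frac1c\sum_{j\ge0}\frac1{(j+\frac12+c)^2+s^2/4}.
$$

By partial fractions,

$$
X=\frac{g^2}{24}\Big\langle\frac1{y^2+\frac1{16}}-\frac1{y^2+\frac{25}{16}}\Big\rangle=\frac{g^2}{24}\Big(4\sum_{j\ge0}x_j-\frac45\sum_{j\ge1}x_j\Big),
$$

which is the second result in Eq. (16).
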